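\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf Linearly stable elliptic relative equilibria with arbitrarily
many bodies and a bounded dominant mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maxwell's ring of $n$ satellites is stable only if the central body outweighs
the whole ring by a factor of order $n^2$. We show that stability does not force
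any growth of this kind. For every $e_0<1$ and every large $N$ there is a planar
central configuration of $N$ bodies whose elliptic relative equilibrium is
linearly stable for all eccentricities $e\le e_0$, and whose largest mass is at
most $C(e_0)$ times the second largest. All but a fixed number of the bodies lie
near a degenerate libration point of the others. For circular motions and
comparable small masses, we prove that such a point is necessary. It follows that
Moeckel's dominant mass conjecture holds for two arbitrary masses together with
sufficiently many comparable ones.
\end{abstract}

\noindent{\bf AMS Subject Classification:} 70F10, 70F15, 37J25

\medskip
\noindent{\bf Key Words:} linear stability, elliptic relative equilibrium,
dominant mass, libration point, Morse index

\section{Introduction}

Place masses $m_1,\dots,m_N>0$ at distinct points $q_1,\dots,q_N\in\C$, and set
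\[
U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|},\qquad I=\sum_i m_i|q_i|^2,\qquad W=U+\frac12I .
\]
Up to translation and scaling, the planar central configurations are the critical
points of $W$. We always use this normalization. A central configuration $a$ and a
number $e\in[0,1)$ determine a homographic solution in which the bodies move on
Kepler ellipses of eccentricity $e$. It is called an elliptic relative equilibrium
(ERE), or a relative equilibrium if $e=0$.

In rotating and pulsating coordinates, with the true anomaly $t$ as time, the
linearized equation is (see \cite{MS})
\begin{equation}\label{lin}
\ddot\xi+2J\dot\xi=r_e(t)R\xi,\qquad r_e(t)=\frac1{1+e\cos t},\qquad R=M^{-1}W''(a).
\end{equation}
Here $J$ is multiplication by $\ii$ and $M$ is the mass matrix. The operator $R$
is symmetric for the mass inner product. It is the identity on the translations,
and it equals the Kepler matrix $R_K=\diag(3,0)$ on $\C a$. The orthogonal
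complement $\cE(a)$ of these two complex lines is the essential space. The ERE is
\emph{spectrally stable} if the monodromy matrix of \eqref{lin} on $\cE(a)$ has all
its eigenvalues on the unit circle. It is \emph{linearly stable} if this matrix is
also semi-simple. The configuration is a \emph{nondegenerate local minimum} if
$R>0$ on $\cE(a)$.

Let
\[
D(m)=\frac{\max_i m_i}{\sum_i m_i-\max_i m_i}
\]
be the dominance ratio of the masses. Moeckel asked whether every linearly stable
relative equilibrium has a dominant mass, say $D(m)\ge10$ \cite[Problem 15]{ACS}.
For $N=3$ Routh's criterion gives $D(m)>(25+3\sqrt{69})/2$, and Hu and Wu
\cite{HW1} have recently proved the same sharp bound for $N=4$.

The known results for large $N$ suggest much stronger dominance. Roberts
\cite{R1} showed that all relative equilibria of $N\ge24306$ equal masses are
unstable. The $(1+n)$-gon with $n\ge7$ unit satellites is linearly stable exactly
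when the central mass exceeds a threshold of order $n^3$ (Maxwell \cite{Max},
Moeckel \cite{M1}, Roberts \cite{R2}). This forces $D(m)$ to be at least of order
$n^2$. Hu, Long and Ou \cite{HLO} proved that for $n\ge8$ the $(1+n)$-gon ERE of
any eccentricity is linearly stable when the central mass is large enough.
Quantitative forms of their theorem are given in \cite{HOS,HW2}. Moeckel's
criterion \cite{M1} produces stable relative equilibria with unequal satellites,
but only in the limit $D(m)\to\infty$ with $N$ fixed.

One may therefore ask whether stability forces $D(m)\to\infty$ as $N\to\infty$.
This would settle Moeckel's question for all large $N$. Our main theorem shows
that it is false, at every eccentricity.

\begin{thm}\label{main}
There is an integer $k$ with the following property. For every $e_0\in[0,1)$ there
is $c>0$ such that, for every $n\ge1$ and all $\kappa_1,\dots,\kappa_n>0$, one can
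choose $m_1,\dots,m_k\in[c,1]$ so that the following holds. For all sufficiently
small $\delta>0$, the masses
\[
(m_1,\dots,m_k,\ \delta^3\kappa_1,\dots,\delta^3\kappa_n)
\]
have a central configuration which is a nondegenerate local minimum and whose ERE
is linearly stable for every $e\in[0,e_0]$.

These properties persist for nearby masses. Thus, for every $N>k$, they hold on an
open set of masses with $D(m)<1/c$.
\end{thm}

It may seem that this could be done by placing more and more tiny bodies at a
stable Lagrange point. But tiny bodies near one point have mutual distances of the
order of the cube roots of their masses, so their mutual tides do not tend to zero
with the masses. The next theorem identifies the obstruction.

A \emph{libration point} of a central configuration $a$ is a critical point of
\[
\Omega(z)=\frac12|z|^2+\sum_j\frac{m_j}{|z-a_j|},\qquad z\in\C .
\]
It is \emph{degenerate} if $\det\Omega''=0$ there. Put $T(z)=\sum_jm_j|z-a_j|^{-3}$.

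\begin{thm}\label{nec}
Fix $k\ge1$ and $K\ge1$. Consider a sequence of spectrally stable relative
equilibria of $k+n$ bodies with total mass $1$, where $n\to\infty$ and the last $n$
masses are within a factor $K$ of one another. Then the sum of the last $n$ masses
tends to $0$. Suppose also that the first $k$ masses have positive limits. Then,
along a subsequence, the first $k$ bodies converge to a central configuration which
has a degenerate libration point $z_*$ with $T(z_*)\le2$.
\end{thm}

A single body has a whole circle of degenerate libration points, and Maxwell's
ring lies along it. Two bodies have none.

\begin{cor}\label{two}
For all $K,D_0\ge1$ there is $n_*$ with the following property. Every spectrally
stable relative equilibrium of two arbitrary masses and $n\ge n_*$ masses within a
factor $K$ of one another satisfies $D(m)\ge D_0$.
\end{cor}

\begin{rem}
We do not settle Moeckel's question in general. Theorem \ref{main} shows that a
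lower bound for $D(m)$ which is bounded in $N$, as he proposed, is the most that
can be true. It also shows that Corollary \ref{two} fails when ``two'' is replaced
by a sufficiently large fixed number. We do not compute $k$ or $c$.
\end{rem}

To prove Theorem \ref{main} we need a \emph{stable} configuration with a degenerate
libration point. We put three satellites $120^\circ$ apart around a large body,
with masses chosen so that the potential is flat in the middle of one of the three
gaps. By themselves these satellites are not in equilibrium. We fill the other two
gaps with chains of many light bodies. A chain of $n_0$ bodies with total mass
$\sigma$ has energy at least of order $\sigma^2\log n_0$, so it can exert a finite
force while its mass is negligible. The two chains restore equilibrium and make it
stable. A collinear cluster with any number of bodies can then be placed at the
flat point.

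Stability is detected by the Morse index criterion of \cite{HLO}, which comes from
\cite{L}. The limiting potential of Section 2 is the one used by Hall and by
Moeckel \cite{M1}. The continuation of small masses and of small clusters goes back
to Xia \cite{X} and Moeckel \cite{M2}. Theorem \ref{nec} starts from the trace
inequality of Roberts \cite{R1}.

Section 2 contains the reduction for one large mass, and Section 3 the stability
criteria. Theorem \ref{main} is proved in Section 4. Theorem \ref{nec} and
Corollary \ref{two} are proved in Section 5.

\section{The Reduction of Elliptic Relative Equilibria with a Large Mass}

Let the masses be $m_0=1$ and $m_i=\eps\mu_i$ for $1\le i\le p$. Put
\[
F(\theta)=\frac1{2|\sin(\theta/2)|}-\cos\theta,\qquad w(\theta)=\frac1{8|\sin(\theta/2)|^3}.
\]
We need two derivatives of $F$ and one more function:
\begin{equation}\label{FG}
F'=(1-w)\sin\theta,\quad F''=\frac{3+\cos\theta}2\,w+\cos\theta,\quad
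G:=\frac{9+5\cos\theta}2\,w+2\cos\theta .
\end{equation}
Write $\theta_{ij}=\theta_j-\theta_i$ and $V=\sum_{i<j}\mu_i\mu_jF(\theta_{ij})$.
Define Hermitian forms on $\C^p$ by
\begin{align*}
H(x)&=\sum_{i<j}\mu_i\mu_jF''(\theta_{ij})|x_i-x_j|^2,\\
Q(x)&=\sum_{i<j}\mu_i\mu_j\Big(G(\theta_{ij})|x_i-x_j|^2+4F'(\theta_{ij})\im(\bar x_ix_j)\Big).
\end{align*}
The form $H$ is the Hessian of $V$. At a critical point of $V$, neither form changes
when a constant is added to all the $x_i$. We call the critical point
\emph{positive} if both forms are positive definite modulo constants.

In Sections 2 and 3, $\Gamma$ is a compact set of pairs $(\mu,\theta)$ such that all
$\mu_i>0$, $\theta_1=\pi$, and $\theta$ is a positive critical point of $V$. All
estimates are uniform on $\Gamma$.

\begin{lem}\label{cont}
For small $\eps$ there is a central configuration $a$, depending continuously on
$(\mu,\theta)\in\Gamma$, such that
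\[
z_i:=a_i-a_0=\rho_ie^{\ii\theta_i(\eps)},\quad \rho_i=1+O(\eps),\quad
\theta_i(\eps)=\theta_i+O(\eps),\quad\theta_1(\eps)=\pi .
\]
It is locally unique. Moreover $1-\rho_i^{-3}=\eps d_i+O(\eps^2)$, where
\[
d_i=\mu_i+\sum_{j\ne i}\mu_j\big(w(\theta_{ij})(1-\cos\theta_{ij})+\cos\theta_{ij}\big).
\]
\end{lem}

\begin{proof}
Let $\mathfrak m=1+\eps\sum\mu_j$. The center of mass is at the origin, so
$a_0=-\eps\,\mathfrak m^{-1}\sum\mu_jz_j$. The remaining equations are
\[
z_i(1-\rho_i^{-3})=\eps\sum_{j\ne i}\mu_j\frac{z_i-z_j}{|z_i-z_j|^3}
+\frac{\eps}{\mathfrak m}\sum_j\mu_jz_j .
\]
Take radial and tangential components, and divide the latter by $\eps$. The
tangential equations, weighted by $\mu_i\rho_i$, add up to zero, so we omit the
first one. At $\eps=0$ the system says that $\rho_i=1$ and $\nabla V=0$. Its
Jacobian is block triangular, and it is invertible because $H$ is positive modulo
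constants. The implicit function theorem applies. The radial equation gives $d_i$.
\end{proof}

We describe a variation $\xi$ with $\sum m_i\xi_i=0$ by
\[
\xi_i-\xi_0=e^{\ii\theta_i(\eps)}\psi_i,\qquad\psi_i=\alpha_i+\ii\beta_i .
\]
Put $Z_\alpha=\sum\mu_i\alpha_ie^{\ii\theta_i}$,
$Z_\beta=\sum\mu_i\beta_ie^{\ii\theta_i}$ and $Z=Z_\alpha+\ii Z_\beta$.

\begin{lem}\label{exp}
For the mass inner product we have, as quadratic forms in $\psi$,
\begin{align}
\eps^{-1}|\xi|^2&=\sum\mu_i|\psi_i|^2-\eps|Z|^2+O(\eps^2),\label{metric}\\
\eps^{-1}\langle R\xi,\xi\rangle&=3\sum\mu_i\alpha_i^2-3\eps\langle Z,Z_\alpha\rangle
+\eps\sum_{i<j}\mu_i\mu_jP_{ij}+O(\eps^2),\label{hess}
\end{align}
where, with all functions evaluated at $\theta=\theta_{ij}$,
\begin{align*}
P_{ij}={}&F''(\beta_j-\beta_i)^2-(4F''-G)(\alpha_j-\alpha_i)^2\\
&-F'(\alpha_i\beta_j-\alpha_j\beta_i)+3w\sin\theta\,(\alpha_j\beta_j-\alpha_i\beta_i).
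\end{align*}
\end{lem}

\begin{proof}
Formula \eqref{metric} follows from
$|\xi|^2=\sum m_i|\xi_i-\xi_0|^2-\mathfrak m^{-1}|\sum m_i(\xi_i-\xi_0)|^2$.

A pair of bodies at distance $r$ contributes $m_im_jr^{-3}(2X_\parallel^2-X_\perp^2)$
to $\langle R\xi,\xi\rangle-|\xi|^2$. Here $X_\parallel$ and $X_\perp$ are the
components of $\xi_j-\xi_i$ along and across the line joining the two bodies. For
the pair $(0,i)$ they are $\alpha_i$ and $\beta_i$. For two satellites they are, up
to sign and to $O(\eps)$,
\begin{align*}
X_\parallel&=(\beta_j-\beta_i)\cos\tfrac\theta2+(\alpha_i+\alpha_j)\sin\tfrac\theta2,\\
X_\perp&=(\alpha_j-\alpha_i)\cos\tfrac\theta2-(\beta_i+\beta_j)\sin\tfrac\theta2 .
\end{align*}
So the coefficient of $\eps$ on the left of \eqref{hess} is
\[
-|Z|^2-\sum_i\mu_id_i(2\alpha_i^2-\beta_i^2)+\sum_{i<j}\mu_i\mu_jw\,(2X_\parallel^2-X_\perp^2).
\]
Now substitute
\[
-|Z|^2=-3\langle Z,Z_\alpha\rangle+2|Z_\alpha|^2-|Z_\beta|^2+\langle\ii Z_\beta,Z_\alpha\rangle,
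\]
and expand everything except $\langle Z,Z_\alpha\rangle$. The terms in $\mu_i^2$
cancel. The coefficient of $\mu_i\mu_j$ is
\begin{multline*}
w(2X_\parallel^2-X_\perp^2)-\big(w(1-\cos\theta)+\cos\theta\big)(2\alpha_i^2+2\alpha_j^2-\beta_i^2-\beta_j^2)\\
+(4\alpha_i\alpha_j-2\beta_i\beta_j)\cos\theta-(\alpha_i\beta_j-\alpha_j\beta_i)\sin\theta .
\end{multline*}
By \eqref{FG} this equals $P_{ij}$.
\end{proof}

\section{The Stability Criteria}

\subsection{Stability and the Morse indices}

Let $\cE$ be a Hermitian space of real dimension $d$, and let $R$ be a real-linear
symmetric operator on $\cE$. Equation \eqref{lin} corresponds to the operator
$-\frac{d^2}{dt^2}-2J\frac d{dt}+r_eR$, whose quadratic form is
\[
\cA(\xi)=\mathcal K(\xi)+\int_0^{2\pi}r_e\langle R\xi,\xi\rangle\,dt,\qquad
\mathcal K(\xi)=\int_0^{2\pi}\big(|\dot\xi|^2-2\langle J\dot\xi,\xi\rangle\big)dt .
\]
For $|\omega|=1$, consider this form on the $H^1$ functions with values in
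$\cE\otimes_{\mathbb R}\C$ and $\xi(2\pi)=\omega\xi(0)$. Let $\phi_\omega$ and
$\nu_\omega$ be its Morse index and nullity. Then $\nu_\omega$ is the geometric
multiplicity of $\omega$ as an eigenvalue of the monodromy matrix. For
$\omega=\pm1$ it is enough to use functions with values in $\cE$.

We call $R$ \emph{admissible} if, for every $e\in[0,e_0]$,
\[
\phi_1=\nu_1=0,\qquad\phi_{-1}=d,\qquad\nu_{-1}=0 .
\]
This condition is open, and it is preserved by direct sums. The next lemma is the
criterion used in \cite{HLO}. We include its short proof.

\begin{lem}\label{crit}
If $R$ is admissible, then $R>0$ and \eqref{lin} is linearly stable for every
$e\in[0,e_0]$.
\end{lem}

\begin{proof}
Constant test functions give $R>0$. The ordered eigenvalues of the operator depend
continuously on $\omega$. The first $d$ of them are positive at $\omega=1$ and
negative at $\omega=-1$. Hence $\sum_{\im\omega>0}\nu_\omega\ge d$. By conjugation
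the same holds on the lower half circle. So the monodromy matrix, which has size
$2d$, has a basis of eigenvectors with eigenvalues on the unit circle.
\end{proof}

\subsection{The Kepler operator}

Let $\cA_K$ be the form belonging to $R_K$. For every $e\in[0,1)$ it satisfies
\begin{equation}\label{kep}
\phi_1=0,\qquad\nu_1=3,\qquad\phi_{-1}=2,\qquad\nu_{-1}=0 .
\end{equation}
See \cite{HS,HLS}, and Sections 3.2 and 4.2 of \cite{HLO}.

\begin{lem}\label{block}
There is $\eta=\eta(e_0)>0$ such that $\diag(h_1,h_2)$ is admissible whenever
$3<h_1\le3+\eta$ and $0<h_2\le\eta$.
\end{lem}

\begin{proof}
At $\omega=1$ the form is strictly larger than $\cA_K\ge0$. At $\omega=-1$ use
\eqref{kep} and continuity.
\end{proof}

Put $f=1+e\cos t$. The Kepler equations are
$\ddot\alpha-2\dot\beta=3r_e\alpha$ and $\ddot\beta+2\dot\alpha=0$. Substitution
shows that their periodic solutions are spanned by the constant $\ii$ and by
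\[
\psi^{(1)}=f\sin t+\ii\,(2\cos t+e\cos^2t+c_e),\qquad
\psi^{(2)}=f\cos t-\ii\,(1+f)\sin t .
\]
We choose the constant $c_e$ so that $\int r_e\im\psi^{(1)}=0$. For $e>0$ this means
$\im\psi^{(1)}=(f^2-\sqrt{1-e^2})/e$. Let
\begin{equation}\label{ker}
\psi_i=\ii\,c_i+(\re x_i)\psi^{(1)}+(\im x_i)\psi^{(2)},\qquad c_i\in\mathbb R,\ x_i\in\C .
\end{equation}
Using $\int r_e=2\pi/\sqrt{1-e^2}$, direct integration over $[0,2\pi]$ gives
\begin{equation}\label{gram}
\begin{gathered}
\int r_e\alpha_i\alpha_j=\pi\re(\bar x_ix_j),\qquad
\int r_e\alpha_i\beta_j=-2\pi\im(\bar x_ix_j),\\
\int r_e\beta_i\beta_j=c_ic_j\int r_e+\pi B_e\re(\bar x_ix_j),\qquad
B_e=3+\frac2{1+\sqrt{1-e^2}}\ge4 .
\end{gathered}
\end{equation}

\subsection{A criterion independent of the eccentricity}

\begin{prop}\label{adm}
For every $e_0<1$ and all sufficiently small $\eps$, the operator $R|_{\cE(a)}$ is
admissible for all the configurations of Lemma \ref{cont}.
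\end{prop}

\begin{proof}
We work on $\C a\oplus\cE(a)$, with the coordinates $\psi$. Formula \eqref{metric}
is an identity of Hermitian forms, so it also applies to $\mathcal K$. Therefore
\[
\eps^{-1}\cA(\xi)=\sum\mu_i\cA_K(\psi_i)+\eps\,\mathcal P(\psi)+O(\eps^2)\|\psi\|_{H^1}^2,
\]
where
\[
\mathcal P=-\mathcal K(Z)-3\int r_e\langle Z,Z_\alpha\rangle+\sum_{i<j}\mu_i\mu_j\int r_eP_{ij}.
\]
At $\omega=-1$ the leading form is nondegenerate and has index $2p$. The same is
then true of $\cA$. The block $\C a$ has index $2$, so $\cE(a)$ has index $2p-2$
and nullity $0$.

At $\omega=1$ the leading form is nonnegative. Its kernel $\mathcal N$ consists of
the functions \eqref{ker}, and it is coercive on $\mathcal N^\perp$. On
$\mathcal N$ we have $\ddot Z+2\ii\dot Z=3r_eZ_\alpha$, so the first two terms of
$\mathcal P$ cancel. By \eqref{gram},
\[
\mathcal P|_{\mathcal N}=H(c_1,\dots,c_p)\int r_e+\pi(B_e-4)H(x)+\pi Q(x).
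\]
This is positive definite on the subspace $\mathcal N'=\{c_1=0,\ x_1=0\}$,
uniformly for $e\le e_0$. Hence, for small $\eps$, the form $\cA$ is positive
definite on $\mathcal N'\oplus\mathcal N^\perp$. This subspace has codimension $3$,
so $\phi_1+\nu_1\le3$. The block $\C a$ already has nullity $3$. Thus
$\phi_1=\nu_1=0$ on $\cE(a)$.
\end{proof}

\section{The Stability of ERE with a Bounded Dominant Mass}

\subsection{A critical point with two chains}

Let $L=2\pi/3$ and $s\in[\frac16,\frac14]$. We take three \emph{heavy} satellites:
$A$ of weight $1$ at the angle $\pi$, and $B_\pm$ of weight $s$ at the angles
$\pm\pi/3$. On each of the arcs $I_+=(\pi/3,\pi)$ and $I_-=(\pi,5\pi/3)$ we put
$n_0$ \emph{light} satellites of weight $\bar\mu=\sigma/n_0$, in a fixed order.
Here $0<\sigma\le\sigma_0$, where $\sigma_0\le1/10$ is a small absolute constant.
In Subsections 4.1 and 4.2, the constants $C$ and those in $O(\cdot)$ are absolute.

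By \eqref{FG}, $F''$ decreases on $(0,\pi]$, we have $G\ge-2$, and
\begin{equation}\label{num}
\begin{gathered}
F''(\tfrac\pi6)>14,\quad F''(\tfrac\pi3)=\tfrac94,\quad F''(\tfrac\pi2)>0.53,\quad F''(\pi)=-\tfrac78,\\
F''(L)>-0.26,\quad G(L)>-0.375,\quad
\gamma:=F'(L)=\tfrac{\sqrt3}2-\tfrac16\in(0.699,\,0.7).
\end{gathered}
\end{equation}

\begin{lem}\label{convex}
With the heavy satellites held fixed, $V$ has a unique critical point as a function
of the $2n_0$ light angles. It is the global minimum, it is symmetric under
$\theta\mapsto-\theta$, and it depends continuously on $(s,\sigma)$.
\end{lem}

\begin{proof}
Consider a light satellite at angular distance $u\in(0,L)$ from $A$. The heavy
satellites contribute $\bar\mu\big(F''(u)+sF''(L-u)+sF''(L+u)\big)$ to its diagonal
entry in the Hessian. Treating $u\le\pi/2$ and $u\ge\pi/2$ separately, we see from
\eqref{num} that this exceeds $\bar\mu/5$. The pairs of light satellites contribute
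at least $-\frac74\sigma\sum\bar\mu x_i^2$ to the Hessian form. So the Hessian is
positive definite. The domain is bounded and convex, and $V\to\infty$ at its
boundary. The lemma follows.
\end{proof}

From now on the light satellites are at this minimum. We describe $I_+$; the arc
$I_-$ is its mirror image. Let $\Pi$ be the set of pairs $(i,j)$ of satellites on
the closed arc $\overline{I_+}$ with $\theta_i<\theta_j$, except the pair
$(B_+,A)$. Put $u_{ij}=|\theta_{ij}|$, $u_i=\pi-\theta_i$, and
\[
E=\sum_\Pi\frac{\mu_i\mu_j}{u_{ij}},\qquad
\Phi_i=\sum_j\frac{\mu_j}{u_{ij}},\qquad
\tau_i=\sum_j\frac{\mu_j\theta_{ij}}{u_{ij}^3},
\]
where $j$ runs over the partners of $i$ in $\Pi$. Sums with the weight $\bar\mu$
run over light satellites. For any numbers $\chi_i$,
\begin{equation}\label{parts}
\sum_\Pi\mu_i\mu_j\frac{\chi_j-\chi_i}{u_{ij}^2}=-\sum_i\mu_i\tau_i\chi_i .
\end{equation}

The function $F(u)-1/u$ is smooth on $[0,L]$. A light satellite $i$ in $I_+$ is at
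angular distance at least $L$ from $B_-$, and at least $u_i$ from every point of
$I_-$. Its equilibrium equation therefore gives
\begin{equation}\label{tau}
|\tau_i|\le C(1+\sigma u_i^{-2}).
\end{equation}

\begin{lem}\label{family}
For large $n_0$ there is a compact connected set $\Gamma$ of parameters
$(s,\sigma)$, meeting both $s=\frac16$ and $s=\frac14$, on which the whole
configuration is a critical point of $V$. As $n_0\to\infty$, uniformly on $\Gamma$,
\begin{equation}\label{Elim}
\sigma\to0,\qquad E/L=\gamma s(1-s)+o(1).
\end{equation}
\end{lem}

\begin{proof}
By symmetry, the only equation left is $\Psi:=\partial V/\partial\theta_{B_+}=0$.
We have $\Psi=s\tau_{B_+}-\gamma s(1-s)+O(\sigma)$. Take $\chi_i=-u_i$ in
\eqref{parts}. Since $\sum\bar\mu/u_i\le E$, estimate \eqref{tau} gives
$E=Ls\tau_{B_+}+O(\sigma(1+E))$. Hence
\begin{equation}\label{Psi}
\Psi=E/L-\gamma s(1-s)+O\big(\sigma(1+E)\big).
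\end{equation}

Number the light satellites of $I_+$ in order. Since $\sum_iu_{i,i+d}\le dL$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{log}
E\ge\bar\mu^2\sum_{d=1}^{n_0-1}\frac{(n_0-d)^2}{dL}\ge C^{-1}\sigma^2\log n_0 .
\end{equation}
So $\Psi>0$ at $\sigma=\sigma_0$, if $\sigma_0$ is small and then $n_0$ is large.

For fixed $n_0$, comparison of the minimum with equally spaced light satellites
shows that $E\to0$ as $\sigma\to0$, uniformly in $s$. So $\Psi<0$ at some
$\sigma=\sigma_1>0$, for all $s$. A continuous function on a rectangle which is
negative on the bottom side and positive on the top side has a compact connected
set of zeros joining the other two sides. This set is $\Gamma$. On it $E\le C$ by
\eqref{Psi}. Now \eqref{log} and \eqref{Psi} give \eqref{Elim}.
\end{proof}

\subsection{Estimates of the forms $H$ and $Q$}

In this subsection $o(\cdot)$ refers to $n_0\to\infty$, uniformly on $\Gamma$. Put
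\[
\cD(x)=\sum_\Pi\mu_i\mu_j\frac{|x_i-x_j|^2}{u_{ij}^3},\qquad
\mathcal M(x)=\sum_\Pi\mu_i\mu_j\frac{\im(\bar x_ix_j)}{u_{ij}^2}.
\]
If $x_A=0$, then the pairs containing $A$ show that
\begin{equation}\label{pin}
\sum\bar\mu|x_i|^2u_i^{-3}\le\cD(x).
\end{equation}

\begin{lem}\label{hardy}
The minimum of $\Phi_i$ over the light satellites tends to infinity. If $v$
vanishes at $A$ and $B_+$, then
\[
\sum\bar\mu\,\Phi_i|v_i|^2\le\big(L^2/4+o(1)\big)\cD(v).
\]
\end{lem}

\begin{proof}
Wherever a light satellite $j$ lies in $I_+$, the sum of the terms of $V$ which
contain it is between $\bar\mu(\Phi_j-C)$ and $\bar\mu(2\Phi_j+C)$. Let $i\ne j$
be another light satellite in $I_+$, and let $g\ge\bar\mu/\Phi_i$ be the distance
from $i$ to its nearest neighbor. Move $j$ to a point at distance $g/2$ from $i$.
The new value of $\Phi_j$ is at most $2\Phi_i+2\bar\mu/g\le4\Phi_i$.

The light weights are equal, so we may relabel, and by Lemma \ref{convex} the move
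does not decrease $V$. Hence $\Phi_j\le8\Phi_i+C$ in the original configuration.
Also $\sum\bar\mu\Phi_j\ge E$, so $\max\Phi_j\ge E/\sigma\to\infty$. This proves
the first assertion.

Let $\varphi(\theta)=(\theta-\pi/3)(\pi-\theta)\le L^2/4$ and
$\varphi_i=\varphi(\theta_i)$. For a light satellite $i$,
\[
\sum_j\mu_j\frac{\varphi_i-\varphi_j}{u_{ij}^3}=\Phi_i-\varphi'(\theta_i)\tau_i .
\]
We use Picone's inequality
\[
|v_i-v_j|^2\ge(\varphi_i-\varphi_j)\Big(\frac{|v_i|^2}{\varphi_i}-\frac{|v_j|^2}{\varphi_j}\Big),
\]
in which the quotient is read as $0$ at the two ends. Summing over $\Pi$ gives
\[
\cD(v)\ge\sum\bar\mu\,\big(\Phi_i-\varphi'(\theta_i)\tau_i\big)|v_i|^2/\varphi_i .
\]
If $u_i\le1$ then $\varphi_i\ge u_i$. So \eqref{tau} gives
$|\varphi'(\theta_i)\tau_i|\le C+C\sigma\varphi_iu_i^{-3}$ for every light $i$. By
\eqref{pin},
\[
(1+C\sigma)\cD(v)\ge\sum\bar\mu(\Phi_i-C)|v_i|^2/\varphi_i ,
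\]
and the second assertion follows from the first.
\end{proof}

\begin{prop}\label{positive}
For large $n_0$, all the critical points of Lemma \ref{family} are positive.
\end{prop}

\begin{proof}
We may assume that $x_A=0$. Let $x_\pm$ be the values of $x$ at $B_\pm$, and put
$X^2=|x_+|^2+|x_-|^2$. On $\overline{I_+}$ write
\[
x=y+v,\qquad y_i=x_+u_i/L,
\]
so that $v$ vanishes at both ends. Put $\Delta_+=\cD(v)$, and define $\Delta_-$ in
the same way on $I_-$. The quantity $Y=X^2+\Delta_++\Delta_-$ vanishes only if
$x=0$.

By Lemma \ref{hardy}, \eqref{tau} and \eqref{pin},
\begin{equation}\label{small}
\sum\bar\mu|x_i|^2=o(Y),\qquad\sum\bar\mu|\tau_i||v_i|=o(Y^{1/2}).
\end{equation}
In the second estimate we used
$\sum\bar\mu|v_i|u_i^{-2}\le(E\Delta_+)^{1/2}$. Together with \eqref{parts}, this gives
\begin{equation}\label{Dx}
\cD(x)=E|x_+|^2/L^2+\Delta_++o(Y).
\end{equation}
Also, the sum of $\mu_i\mu_j(|x_i|^2+|x_j|^2)$ over all pairs which contain a light
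satellite is $o(Y)$. We now treat three kinds of pairs.

\medskip\noindent{\bf 1) The pairs in $\Pi$.} On $(0,L]$ we have
\[
F''=2u^{-3}+O(1),\qquad G=7u^{-3}+O(u^{-1}),\qquad F'=-u^{-2}+O(1).
\]
By H\"older's inequality,
$\sum_\Pi\mu_i\mu_j|x_i-x_j|^2/u_{ij}\le\cD(x)^{1/3}\,o(Y)^{2/3}=o(Y)$. So these
pairs contribute $2\cD(x)+o(Y)$ to $H$, and $7\cD(x)-4\mathcal M(x)+o(Y)$ to $Q$.

Since $\mathcal M(y)=0$ and $y_j=y_i-x_+\theta_{ij}/L$,
\[
\mathcal M(x)=\mathcal M(v)+\sum\bar\mu\,\im\big(\bar v_i(\tau_iy_i-\Phi_ix_+/L)\big).
\]
We have $|\im(\bar v_iv_j)|^2\le\frac12|v_i-v_j|^2(|v_i|^2+|v_j|^2)$ and
$\sum\bar\mu\Phi_i\le2E$. The Cauchy--Schwarz inequality, Lemma \ref{hardy} and
\eqref{small} give
\begin{align*}
4|\mathcal M(x)|&\le\sqrt2\,L\,\Delta_++2\sqrt2\,|x_+|(E\Delta_+)^{1/2}+o(Y)\\
&\le(\sqrt2\,L+4)\Delta_++\tfrac12E|x_+|^2+o(Y).
\end{align*}
Note that $\sqrt2L<2.97$, $2/L>0.95$ and $7/L-L/2>2$. By \eqref{Elim},
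$E/L\ge0.52s$ for large $n_0$. In view of \eqref{Dx}, the contributions to $H$ and
to $Q$ are therefore at least
\[
0.49\,s|x_+|^2+2\Delta_+-o(Y)\qquad\text{and}\qquad1.04\,s|x_+|^2+0.03\,\Delta_+-o(Y).
\]
The same holds on $I_-$.

\medskip\noindent{\bf 2) The other pairs containing a light satellite.} The
functions $F''$ and $G$ are bounded below. The function $F'$ is bounded on these
pairs, unless they consist of two light satellites from different arcs. In that
case $|F'|\le C\min(u_i^{-2},u_j^{-2})$, where $u_i,u_j$ are the distances to $A$.
By \eqref{pin} the corresponding terms add up to $O(\sigma Y)$. So all these pairs
contribute at least $-o(Y)$ to each form.

\medskip\noindent{\bf 3) The three heavy pairs.} By \eqref{num} and $s\le\frac14$,
their contributions to $H$ and to $Q$ are at least
\[
-0.26(s+2s^2)X^2\ge-0.39\,sX^2
\]
and
\[
-\big(0.375(s+2s^2)+2\gamma s^2\big)X^2\ge-0.92\,sX^2 .
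\]

Adding the three parts, we find that $H(x)$ and $Q(x)$ are both at least
$Y/60-o(Y)$.
\end{proof}

\subsection{The degenerate libration point}

By \eqref{num},
\[
\sum_j\mu_jF''(\theta_j)=\tfrac92s-\tfrac78+O(\sigma).
\]
The main term equals $-\frac18$ at $s=\frac16$ and $\frac14$ at $s=\frac14$. Fix
$n_0$ so large that Proposition \ref{positive} holds and this sum takes both signs
on $\Gamma$. Put $k=2n_0+4$. Then Lemma \ref{cont}, with $A$ as the first
satellite, gives a family of central configurations of $k$ bodies.

\begin{prop}\label{flat}
For every $e_0<1$ there are $\eps,b_0,\lambda_0>0$ with the following property. For
each $b\in[0,b_0]$, some configuration $a$ of this family has an admissible
$R|_{\cE(a)}$ and a libration point $z_*$ at which
\[
\Omega''(z_*)=\diag(h_1,b),\qquad3+\lambda_0-2b\le h_1\le3+\eta .
\]
\end{prop}

\begin{proof}
By local uniqueness, the configurations are symmetric about the real axis. Write
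$z=a_0+\zeta$ with $\zeta=\rho e^{\ii\theta}$. Up to a constant,
\[
\Omega=\frac{\rho^2}2+\frac1\rho
+\eps\sum_j\mu_j\Big(\frac1{|\zeta-z_j|}-\frac{\langle\zeta,z_j\rangle}{\mathfrak m}\Big).
\]
There is no satellite near $\theta=0$, and $\partial_\theta\Omega=0$ on the ray
$\theta=0$. So there is a libration point $z_*$ on this ray with $\rho=1+O(\eps)$,
depending continuously on the point of $\Gamma$. By symmetry the Hessian there is
$\diag(h_1,h_2)$, and
\[
h_1=3+O(\eps),\qquad h_2=\rho^{-2}\partial_\theta^2\Omega=\eps\sum_j\mu_jF''(\theta_j)+O(\eps^2).
\]

Fix $\eps$ so small that Proposition \ref{adm} applies, $h_1\le3+\eta$, and $h_2$
takes both signs on $\Gamma$. Since $\Gamma$ is connected, $h_2$ takes every value
in some interval $[0,b_0]$. Finally, differentiating $\Omega$ in Cartesian
coordinates gives
\[
h_1+2h_2=3+3\sum_j\frac{m_j(\im a_j)^2}{|z_*-a_j|^5}.
\]
The last term has a positive lower bound $\lambda_0$ on $\Gamma$.
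\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We keep the $\eps$ of Proposition \ref{flat}. The $k$ masses of the family lie in
an interval $[c,1]$ with $c>0$, and $c$ depends only on $e_0$. We call these $k$
bodies the primaries.

Let $\kappa_1,\dots,\kappa_n>0$. Choose a minimum $y_1<\dots<y_n$ of
\[
\frac12\sum_i\kappa_iy_i^2+\sum_{i<j}\frac{\kappa_i\kappa_j}{|y_i-y_j|},
\]
that is, a collinear Moulton configuration. The operator
\[
(\mathcal Lx)_i=\sum_{j\ne i}\kappa_j\frac{x_i-x_j}{|y_i-y_j|^3}
\]
is symmetric and nonnegative for the weights $\kappa_i$, and $\mathcal Ly=y$. Let
$\Lambda$ be its largest eigenvalue. Choose $b\in(0,b_0]$ with
\[
b(2+\Lambda)<\lambda_0,\qquad b(1+2\Lambda)\le\eta,
\]
and take $a$ and $z_*$ from Proposition \ref{flat}. The masses of the primaries
depend on $n$ and the $\kappa_i$ only through this choice of $b$. The operator
\[
R_*=\diag\big(h_1-b\mathcal L,\ b+2b\mathcal L\big)\quad\text{on }\C^n=\mathbb R^n\oplus\ii\mathbb R^n
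\]
is a direct sum of $2\times2$ blocks which satisfy the hypothesis of Lemma
\ref{block}. Hence $R_*$ is admissible, and in particular invertible.

We look for a central configuration $q$ with the primaries at $a+\delta^2v$, where
$v\perp Ja$, and with the mass $\delta^3\kappa_i$ at $z_*+\delta\zeta_i$. Consider
the equation $M^{-1}\nabla W=0$. Project its primary part onto $(Ja)^\perp$ and
divide by $\delta^2$. Divide the other components by $\delta$. The resulting system
is smooth at $\delta=0$, where it reads
\[
R_av=0,\qquad\Omega''(z_*)\zeta_i-\sum_{j\ne i}\kappa_j\frac{\zeta_i-\zeta_j}{|\zeta_i-\zeta_j|^3}=0 .
\]
Here $R_a$ is the operator $R$ of the primaries alone. One solution is $v=0$,
$\zeta_i=\ii\,b^{-1/3}y_i$. The derivative at this solution is
$R_a|_{(Ja)^\perp}\oplus R_*$, which is invertible. So the solution continues to
small $\delta$. Along the continuation, $M^{-1}\nabla W$ is a multiple of $(Ja,0)$.
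It is also orthogonal to $Jq$, by rotation invariance. Hence it vanishes, and $q$
is a central configuration.

Use the coordinates $\sqrt{m_i}\,\xi_i$. The entries of $R$ which couple a primary
with a small body are $O(\delta^{3/2})$. As $\delta\to0$, the operator $R$ tends to
$R_a\oplus R_*$, and the complex subspace $\cE(q)$ tends to $\cE(a)\oplus\C^n$.
After a unitary identification of these subspaces, $R|_{\cE(q)}$ tends to
$R_a|_{\cE(a)}\oplus R_*$, which is admissible. So $R|_{\cE(q)}$ is admissible for
small $\delta$, and Lemma \ref{crit} gives the first assertion.

The configuration $q$ is nondegenerate modulo rotation. It therefore continues to
all nearby masses, and it remains admissible there. Finally
$D(m)\le1/((k-1)c)<1/c$ for the masses constructed above.
\end{proof}

\section{Instability}

In this section $e=0$ and $r_{ij}=|a_i-a_j|$. Equation \eqref{lin} has the generator
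$\mathcal B=\left(\begin{smallmatrix}0&\mathrm{Id}\\R&-2J\end{smallmatrix}\right)$.
If the relative equilibrium is spectrally stable, all eigenvalues of $\mathcal B$
are purely imaginary. Then
$\operatorname{tr}\mathcal B^2=2\operatorname{tr}R-8N\le0$, that is,
\begin{equation}\label{trace}
\sum_{i<j}\frac{m_i+m_j}{r_{ij}^3}\le2N .
\end{equation}
This is the argument of Roberts \cite{R1}.

\begin{proof}[\bf Proof of Theorem \ref{nec}]
Call the first $k$ bodies the primaries and the other $n$ the swarm. Let $S$ be the
total mass of the swarm. Each of its masses lies between $S/(Kn)$ and $KS/n$. The
constants below do not depend on $n$.

\medskip\noindent{\bf 1) Two consequences of \eqref{trace}.} The sum of
$m_im_jr_{ij}^{-3}$ over the pairs containing a swarm body is at most $CS$. By
H\"older's inequality,
\begin{equation}\label{hold}
\sum_{\rm swarm\ pairs}\frac{m_im_j}{r_{ij}^{\,d}}\le CS^{2-d/3},\qquad
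\sum_{\rm mixed\ pairs}\frac{m_im_j}{r_{ij}^{\,d}}\le CS\qquad(d=1,2).
\end{equation}

Suppose next that a disc of radius $\varrho$ contains at least $\vartheta n$ swarm
bodies, with $\vartheta>0$ fixed. Let $g_i$ be the distance from one of them to the
nearest of the others. The discs of radii $g_i/2$ around them are disjoint, so
$\sum g_i^2\le16\varrho^2$. By Jensen's inequality,
$\sum g_i^{-3}\ge(\vartheta n)^{5/2}(4\varrho)^{-3}$. Then \eqref{trace} gives
\begin{equation}\label{pack}
S\sqrt n\le C_\vartheta\,\varrho^3 .
\end{equation}

\medskip\noindent{\bf 2) The mass of the swarm.} Choose a unit vector $u$ with
$|\langle u,a_i-a_j\rangle|\ge r_{ij}/C$ for all pairs of primaries. Add the
$u$-components of the equations
\[
m_ia_i=\sum_{j\ne i}m_im_j\frac{a_i-a_j}{r_{ij}^3}
\]
over the primaries lying on one side of a line perpendicular to $u$. The pairs of
primaries separated by this line all contribute with the same sign. So \eqref{hold}
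gives
\begin{equation}\label{prim}
m_im_jr_{ij}^{-2}\le C(1+\sqrt I)\qquad\text{for all pairs of primaries.}
\end{equation}
Therefore $I=U\le C+C(1+\sqrt I)^{1/2}$, and $I\le C$. Half of the swarm then lies
in a disc of radius $CS^{-1/2}$. By \eqref{pack}, $S^{5/2}\sqrt n\le C$. Hence
$S\to0$.

\medskip\noindent{\bf 3) The limit.} Assume that the masses of the primaries have
positive limits. Their positions are bounded, and by \eqref{prim} their mutual
distances are bounded below. By \eqref{hold}, the force of the swarm on them is
$O(S)$. So a subsequence converges to a central configuration. Let $\Omega$ and $T$
belong to this limit, and let $\Omega_n$ and $T_n$ be formed with the primaries at
stage $n$. Each swarm body satisfies
\begin{equation}\label{sw}
\nabla\Omega_n(a_i)=\sum_{j\in{\rm swarm},\ j\ne i}m_j\frac{a_i-a_j}{r_{ij}^3}.
\end{equation}

Let $\pi_n$ be the uniform probability measure on the swarm. By \eqref{sw},
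\eqref{hold} and \eqref{trace},
\[
\int|\nabla\Omega_n|\,d\pi_n\le CS^{1/3}\to0,\qquad\int T_n\,d\pi_n\le\frac{2(k+n)}n .
\]
The function $|\nabla\Omega_n|$ is uniformly large near infinity and near the
primaries. So a subsequence of $\pi_n$ converges to a probability measure
$\pi_\infty$. This measure is carried by the libration points, and
$\int T\,d\pi_\infty\le2$.

\medskip\noindent{\bf 4) Nondegenerate points have measure zero.} Let $z$ be a
nondegenerate libration point. There are critical points $z^{(n)}\to z$ of
$\Omega_n$ such that $|\nabla\Omega_n(x)|\ge|x-z^{(n)}|/C$ in a fixed neighborhood
of $z$. Let $\chi\ge0$ be a smooth function supported in this neighborhood and
equal to $1$ near $z$. The vector fields $\chi\nabla\Omega_n$ are uniformly
Lipschitz. Multiply \eqref{sw} by $m_i\chi(a_i)\nabla\Omega_n(a_i)$, sum over the
swarm, and symmetrize the right side in $i,j$. By \eqref{hold},
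\[
\sum_{\rm swarm}m_i\chi(a_i)|a_i-z^{(n)}|^2\le C\sum_{\rm swarm\ pairs}\frac{m_im_j}{r_{ij}}\le CS^{5/3}.
\]
If $\pi_\infty(\{z\})>0$, then a fixed fraction of the swarm lies within distance
$CS^{1/3}$ of $z^{(n)}$. This contradicts \eqref{pack} for large $n$.

The nondegenerate libration points are isolated, so there are at most countably
many. Hence $\pi_\infty$ is carried by the degenerate ones. Since
$\int T\,d\pi_\infty\le2$, one of them satisfies $T\le2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{two}]
Otherwise there is a sequence as in Theorem \ref{nec} with $k=2$ and $D(m)<D_0$.
Since $S\to0$, both primary masses have positive limits $m_1,m_2$ along a
subsequence. The limiting two-body configuration then has a degenerate libration
point. But the five libration points of the restricted three-body problem are
nondegenerate \cite{Sz}. At the collinear points $\Omega''=\diag(1+2T,1-T)$ with
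$T>1$, and at the triangular points $\det\Omega''=27m_1m_2/4$.
\end{proof}

\end{document}
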